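\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{problem}[lemma]{Problem}
\newtheorem*{thmn}{Theorem}
\theoremstyle{definition}
\newtheorem{de}[lemma]{Definition}
\newtheorem{ex}[lemma]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\cro}{cr}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Geometric models for acyclic cluster categories]{Geometric models for the cluster categories of type $E$ and of arbitrary acyclic type}
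\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the objects of the cluster category of any acyclic quiver by curves on a compact surface. Indecomposable rigid objects correspond bijectively to vanishing cycles and finitely many arcs, and cluster tilting sets correspond to maximal collections with zero crossing numbers. The crossing number equals the dimension of $\Ext^1$ in Dynkin type, determines it together with the dimension vectors in Euclidean type, and gives it up to a factor of two in wild type. We prove that in wild type no model of this kind is exact on all objects. For $E_6$, $E_7$ and $E_8$ we also give an exact crossing rule in Lamberti's polygons.
\end{abstract}

\maketitle

\section{Introduction}
The cluster category $\cC_Q$ of an acyclic quiver $Q$ was introduced by Buan-Marsh-Reineke-Reiten-Todorov in \cite{BMRRT}. In type $A$, Caldero-Chapoton-Schiffler \cite{CCS} realised its indecomposable objects as the diagonals of a polygon, in such a way that extensions are counted by crossings. Similar results hold in type $D$, and more generally for quivers coming from triangulated surfaces, see \cite{Sch,BZ,QZ}. This leaves out the types $E$ and $\widetilde E$ and all wild quivers.

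Lamberti \cite[Thm.~4.3]{La} showed that the cluster categories of type $E_6$, $E_7$ and $E_8$ are the mesh categories of coloured diagonals in a $7$-, $10$- and $16$-gon. For non-Dynkin trees with three legs her construction reaches the transjective component only. Moreover, already in type $E_6$, diagonals which do not cross may have extensions. In this paper we remove both restrictions.

To a connected acyclic quiver $Q$ with $n\geq2$ vertices we attach a surface $S_Q$, obtained by plumbing one annulus for each vertex. To every object $X$ of $\cC_Q$ we attach a system of curves $\Gamma(X)$ on $S_Q$, and from these curves we compute a \emph{crossing number} $\cro(X,Y)$. If $X$ is an indecomposable rigid module of dimension vector $x$, its curve $\gamma(x)$ is obtained by taking $x_i$ parallel copies of the core of the $i$-th annulus and smoothing all intersections. For two different modules of this kind,
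\[
\cro(X,Y)=\tfrac12\big(\Int(\gamma(x),\gamma(y))-(x,y)\big),
\]
where $\Int$ is the geometric intersection number and $(-,-)$ is the Cartan form. Our first main result is the following.

\begin{thmn}[\ref{main}]
For all objects $X,Y$ of $\cC_Q$ we have
\[
\cro(X,Y)\leq\dim\Ext^1_{\cC_Q}(X,Y)\leq2\cro(X,Y).
\]
For indecomposable $X,Y$ the first inequality is an equality if one of them is transjective, hence always in types $E_6$, $E_7$, $E_8$. In Euclidean type it is an equality unless $X\cong\tau Y$ and $Y\cong\tau X$.
\end{thmn}

In particular the curves always detect whether $\Ext^1$ vanishes. This gives a model for the whole cluster complex of any acyclic quiver.

\begin{thmn}[\ref{bijection}]
The indecomposable rigid objects of $\cC_Q$ are in bijection with the vanishing cycles on $S_Q$ together with $n$ arcs. Cluster tilting sets correspond to the maximal collections with pairwise crossing number zero. On non-projective rigid modules, $\tau$ acts as the product of the Dehn twists along the cores.
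\end{thmn}

One would like the dimension of $\Ext^1$ to be given exactly in all types. We show that this is impossible, for our model and for every other model which uses finitely many shapes for each dimension vector and compares continuous parameters only by equality. We call such models \emph{bounded}, see Definition \ref{bounded}.

\begin{thmn}[\ref{dichotomy}]
If $Q$ is Dynkin or Euclidean, the dimension of $\Ext^1_{\cC_Q}$ between indecomposable modules is determined by their crossing number and dimension vectors. If $Q$ is wild, no bounded model determines it.
\end{thmn}

Whether some other model is exact on the rigid objects alone in wild type remains open.

Finally we return to the polygons of \cite{La}. After relabelling the diagonals, we join certain pairs of vertices by \emph{links}, listed in Table \ref{links}.

\begin{thmn}[\ref{polygon}]
In types $E_6$, $E_7$ and $E_8$, the dimension of $\Ext^1$ between two coloured diagonals is the number of their crossings in equal colour plus the number of links between the vertices they cut off.
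\end{thmn}

This characterises the cluster tilting sets inside the three polygons. It also solves the problem of \cite[\S6.3]{La}, which asks for a geometric description of the bijection with almost positive roots.

\textbf{Relation to previous work:}
Models for the exceptional types were asked for in \cite[Problem~5.18]{FZ}. Reading \cite{Re} found compatibility criteria in the Coxeter plane for several types, including $E_6$ but not $E_7$ or $E_8$. Duan-Lamberti-Li \cite{DLL} extended the equivalences of \cite{La} to $m$-cluster categories. In \cite{La,DLL} the dimensions of extension spaces are read from hammocks in the Auslander-Reiten quiver.

For a general acyclic quiver, Lee-Lee \cite[Problems~1 and~2]{LL} asked for geometric objects whose intersections measure extensions and detect rigidity. They conjectured that the real Schur roots are the roots of certain non-self-crossing paths. This was proved by Felikson-Tumarkin \cite{FT} when any two vertices are joined by at least two arrows, and by Nguyen \cite{Ng} in general. In that model a root is in general represented by many paths. Seeds are described in \cite{FT} under the same hypothesis on the arrows, and extensions are studied for a family of quivers of type $\widetilde A$ in \cite{We}. For trees, the surface $S_Q$ is a classical Hopf plumbing, and Misev \cite{Mi} realised all roots of Dynkin type by Hopf bands in it.

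Our method is guided by Seidel's work on Lefschetz fibrations. Hurwitz moves correspond there to mutations \cite{Se1}, and the fibre gives rise to a natural transformation from the Serre functor to the identity \cite{Se2}. The map $\pi$ of Proposition \ref{sequence} is an elementary counterpart of this transformation, but we use no symplectic geometry. The dictionary between curves and band modules is well known, see \cite{BCS,DLPPRT}. The additional ingredient here is an explicit functor from the representations of $Q$ to band modules.

\textbf{Organisation of the article:}
Section 2 recalls the facts we need on representations and cluster categories. In Section 3 we construct the surface and define crossing numbers. In Section 4 we compare them with extension spaces. Section 5 treats rigid objects and cluster tilting sets, and Section 6 the polygons of type $E$. In Section 7 we give a test for vanishing cycles and state two problems.

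\section{Preliminaries}
We fix an algebraically closed field $k$ and a finite connected acyclic quiver $Q$ with vertices $1,\dots,n$, where $n\geq2$. The vertices are numbered so that $i<j$ for each arrow $i\to j$. Modules are finite dimensional representations of $Q$. The dimension vectors of $X$ and $Y$ are denoted by $x$ and $y$, and $D$ is the $k$-dual.

\subsection{Extensions}
We write $\hom$ and $\ext$ for the dimensions of $\Hom$ and $\Ext^1$ in the module category. The spaces $\Hom(X,Y)$ and $\Ext^1(X,Y)$ are the kernel and the cokernel of
\begin{equation}\label{ringel}
\bigoplus_i\Hom_k(X_i,Y_i)\longrightarrow\bigoplus_{a:i\to j}\Hom_k(X_i,Y_j),\qquad(h_i)\mapsto(Y_ah_i-h_jX_a).
\end{equation}
Hence $\hom(X,Y)-\ext(X,Y)=\langle x,y\rangle:=\sum_ix_iy_i-\sum_{a:i\to j}x_iy_j$. We put $(x,y)=\langle x,y\rangle+\langle y,x\rangle$. The trace pairing identifies $D\Ext^1(Y,X)$, naturally in $X$ and $Y$, with the space of families $(u_a:X_j\to Y_i)_{a:i\to j}$ such that
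\begin{equation}\label{dual}
\sum_{a\text{ starts at }l}u_aX_a=\sum_{a\text{ ends at }l}Y_au_a\qquad\text{for every vertex }l.
\end{equation}
We also use the Auslander-Reiten formula $D\Ext^1(Y,X)\cong\Hom(X,\tau Y)$ and the structure of tubes, for which we refer to \cite{Ri}.

\subsection{Cluster categories}
The following facts are from \cite{BMRRT}. The indecomposable objects of $\cC_Q=\mathcal D^b(\mathrm{mod}\,kQ)/\tau^{-1}\Sigma$ are the indecomposable modules and the shifted projectives $\Sigma P_i$. The function $e(X,Y):=\dim\Ext^1_{\cC_Q}(X,Y)$ is symmetric, and for modules $X,Y$
\begin{equation}\label{clusterext}
e(X,Y)=\ext(X,Y)+\ext(Y,X),\quad e(\Sigma P_i,Y)=y_i,\quad e(\Sigma P_i,\Sigma P_j)=0.
\end{equation}
The preprojective modules, the preinjective modules and the $\Sigma P_i$ are called \emph{transjective}. An object $X$ is \emph{rigid} if $e(X,X)=0$. A \emph{cluster tilting set} is a maximal set of indecomposable objects whose direct sum is rigid. It has $n$ elements, each of which can be exchanged for exactly one other object.

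\subsection{Exceptional sequences}\label{exc}
An indecomposable rigid module is called \emph{exceptional}. It has endomorphism ring $k$ and is determined by its dimension vector. A sequence $(X_1,\dots,X_r)$ of such modules is \emph{exceptional} if $\Hom(X_q,X_p)=0=\Ext^1(X_q,X_p)$ for $p<q$, and \emph{complete} if $r=n$. The simple modules $(S_1,\dots,S_n)$ form an example.

For an exceptional pair $(X,Y)$, at most one of $\hom(X,Y)$ and $\ext(X,Y)$ is non-zero. Let $m$ be their sum. The \emph{mutation} of $(X,Y)$ is an exceptional pair $(L,X)$. If $m=0$ then $L=Y$. Otherwise $L$ is given by one of the exact sequences
\begin{align*}
\text{(a)}\quad&0\to Y\to L\to X^m\to0,&&m=\ext(X,Y),\\
\text{(b)}\quad&0\to X^m\to Y\to L\to0,&&m=\hom(X,Y),\\
\text{(c)}\quad&0\to L\to X^m\to Y\to0,&&m=\hom(X,Y).
\end{align*}

\begin{thm}[\cite{CB,Ri2}]\label{braid}
Mutations of adjacent pairs define a transitive action of the braid group on the complete exceptional sequences. Every exceptional module is the last term of such a sequence. Two complete exceptional sequences which agree in $n-1$ positions are equal.
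\end{thm}

\section{Curves on the surface of a quiver}

\subsection{The surface $S_Q$}
For each vertex of $Q$ choose a cyclic order of the incident arrows. All results hold for every choice.

For each arrow $a:i\to j$ take a rectangle $R_a$ in the oriented plane, and mark two disjoint intervals on its bottom side and two on its top side. The bottom left and top right intervals are the \emph{entrance} and the \emph{exit} of $i$. The bottom right and top left intervals are the entrance and the exit of $j$. Whenever $b$ follows $a$ in the cyclic order at a vertex $l$, attach a strip leading from the exit of $l$ in $R_a$ to the entrance of $l$ in $R_b$, respecting the orientations. We call it an \emph{$l$-strip}. The result is a compact oriented surface $S_Q$.

The $l$-strips, joined by diagonals of the rectangles, contain an oriented simple closed curve $\gamma_l$. The union of the \emph{cores} $\gamma_1,\dots,\gamma_n$ is a directed graph $G$ onto which $S_Q$ retracts. Its vertices are the arrows of $Q$ and its edges are the strips. We denote the four edges at $a:i\to j$ by $i_a^\pm$ and $j_a^\pm$, as in Figure \ref{rect}. For each $i$ we also fix an arc $\delta_i$ running across one of the $i$-strips.

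\begin{figure}[h]
\begin{tikzpicture}[scale=0.6,>=stealth]
\draw[gray] (0,0) rectangle (4,3);
\draw[->,thick] (0.8,-0.4)--(0.8,0)--(3.2,3)--(3.2,3.6);
\draw[->,thick] (3.2,-0.4)--(3.2,0)--(0.8,3)--(0.8,3.6);
\node at (0.8,-1) {$i_a^-$}; \node at (3.2,-1) {$j_a^-$};
\node at (0.8,4.2) {$j_a^+$}; \node at (3.2,4.2) {$i_a^+$};
\begin{scope}[xshift=8cm]
\draw[gray] (0,0) rectangle (4,3);
\draw[->,thick] (0.8,-0.4)--(0.8,0)--(0.5,3)--(0.5,3.6);
\draw[->,thick] (2.9,-0.4)--(2.9,0)--(1.1,3)--(1.1,3.6);
\draw[->,thick] (3.5,-0.4)--(3.5,0)--(3.2,3)--(3.2,3.6);
\end{scope}
\end{tikzpicture}
\caption{The rectangle of $a:i\to j$ with the two cores, and with $\gamma(x)$ for $x_i=1$, $x_j=2$.}
\label{rect}
\end{figure}

A closed curve is \emph{upward} if it follows the strips in their direction and runs through the rectangles from bottom to top. For $x\in\N^n$, draw $x_i$ parallel strands in each $i$-strip and join them in each rectangle in the unique upward way without intersections. This gives a union $\gamma(x)$ of disjoint simple closed curves. Any family of upward curves with $x_i$ strands in each $i$-strip turns into $\gamma(x)$ when its intersections are smoothed according to the orientations. All intersections of an upward curve with $\delta_i$ have the same sign, so $\Int(\delta_i,\gamma(x))=x_i$.

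\subsection{Intersections of loops}
A \emph{loop} is a closed directed path in $G$, taken up to rotation, which is not a proper power. We identify it with its free homotopy class in $S_Q$. The number $\Int(w,w')$ is the least number of intersections of two transverse curves representing $w$ and $w'$.

Loops lift to directed lines in the universal cover of $G$, which is a planar tree. An \emph{overlap} of $(w,w')$ is a pair of distinct lifts $(\tilde w,\tilde w')$ which meet, up to deck transformations. The two lifts meet in a finite path, possibly a single vertex. They arrive on different sides of its first rectangle and leave on different sides of its last rectangle. The overlap is \emph{positive} if $\tilde w$ arrives on the right and leaves on the left. Let $\Int^+(w,w')$ be the number of positive overlaps. The next lemma is a form of the count of Cohen-Lustig \cite{CL}.

\begin{lemma}\label{position}
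Any finite set of loops can be drawn as upward curves so that, for all $w,w'$ in the set, the points where $w$ passes from the right of $w'$ to its left correspond bijectively to the positive overlaps of $(w,w')$. Moreover,
\[
\Int(w,w')=\Int^+(w,w')+\Int^+(w',w).
\]
Both statements include the case $w=w'$.
\end{lemma}
\begin{proof}
The \emph{future} of a strand is the infinite word in the letters left $<$ right which records its exits from the successive rectangles. Different strands in one strip have different futures, since the loops are distinct and are not proper powers. Place the strands of each strip from left to right in the lexicographic order of their futures, and join them by straight segments in the rectangles.

On the top side of a rectangle the strands are then ordered by their futures read from that rectangle on. On the bottom side they form two blocks, each ordered in the same way. So two strands cross exactly when they arrive on different sides and the one from the right leaves on the left when they eventually separate. This proves the first claim.

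The two lifts in a positive overlap have linked ends, so they intersect for all representatives of $w$ and $w'$. Different overlaps account for different intersections. Hence the drawing is minimal, where for $w=w'$ we use two parallel copies.
\end{proof}

\subsection{Smoothing and Dehn twists}
Let $\alpha$ and $\beta$ be unions of disjoint essential simple closed curves, in minimal position. Let $\alpha*\beta$ be obtained by smoothing every intersection so that one turns right when passing from $\beta$ to $\alpha$. This is well defined on unoriented isotopy classes, and
\begin{equation}\label{luo}
(\alpha*\beta)*\alpha=\beta\qquad\text{if every component of $\alpha$ meets $\beta$},
\end{equation}
by Luo \cite[\S2.1]{Luo}. Write $\alpha^m$ for $m$ parallel copies of $\alpha$. If $\alpha$ is connected and $m=\Int(\alpha,\beta)$, the right Dehn twist $T_\alpha$ satisfies
\begin{equation}\label{twist}
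T_\alpha(\beta)=\alpha^m*\beta,\qquad T_\alpha^{-1}(\beta)=\beta*\alpha^m.
\end{equation}

\begin{lemma}\label{sum}
Suppose that $\gamma(x)$ and $\gamma(y)$ are connected and distinct, and that $\Int^+(\gamma(x),\gamma(y))=0$. Then $\gamma(x)^p*\gamma(y)^q=\gamma(px+qy)$ for all $p,q\geq1$.
\end{lemma}
\begin{proof}
In the drawing of Lemma \ref{position} both curves are embedded, and at every intersection $\gamma(y)$ passes from the right of $\gamma(x)$ to its left. Turning right from $\gamma(y)$ therefore follows the orientation of $\gamma(x)$. So the product is the oriented smoothing.
\end{proof}

\subsection{Crossing numbers}
A \emph{decorated loop} is a triple $\omega=(w,\lambda,r)$ consisting of a loop, an eigenvalue $\lambda\in k^*$ and a rank $r\geq1$. It stands for the local system on $w$ whose monodromy is the Jordan block $J_r(\lambda)$. Put $d(\omega)=(r\Int(\delta_i,w))_i\in\N^n$ and
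\[
I(\omega,\omega')=rr'\Int(w,w')+
\begin{cases}2\min(r,r')&\text{if }(w,\lambda)=(w',\lambda'),\\0&\text{otherwise.}\end{cases}
\]

\begin{de}
A \emph{curve system} is a finite formal sum of decorated loops and arcs $\delta_i$. The \emph{crossing number} is the symmetric biadditive function on curve systems given by
\[
\cro(\omega,\omega')=\tfrac12\big(I(\omega,\omega')-(d(\omega),d(\omega'))\big),\quad
\cro(\delta_i,\omega)=d(\omega)_i,\quad\cro(\delta_i,\delta_j)=0.
\]
We extend $d$ and $I$ additively to sums of decorated loops.
\end{de}

\section{Extension spaces and crossing numbers}

\subsection{A gentle algebra}
Let $\Lambda$ be the algebra whose quiver has one vertex for each rectangle and one for each strip, with arrows and relations
\[
i_a^\pm\xrightarrow{\ \iota_a^\pm\ }a\xrightarrow{\ p_a^\pm\ }j_a^\pm,\qquad p_a^-\iota_a^-=0=p_a^+\iota_a^+,
\]
for each arrow $a:i\to j$ of $Q$. It is gentle, and it is finite dimensional because $Q$ is acyclic. By Butler-Ringel \cite{BR}, its indecomposable modules are string and band modules. A string passing through $a$ uses one arrow of each sign. So, up to inversion, strings are directed paths in the subdivided graph $G$, and bands are loops. Thus the band modules $B(\omega)$ are indexed by the decorated loops. The module $B(w,\lambda,r)$ has one copy of $k^r$ for each passage of $w$ through a strip or a rectangle.

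\begin{lemma}\label{krause}
The dimension of $\Hom_\Lambda(B(w,\lambda,r),B(w',\lambda',r'))$ is $rr'\Int^+(w,w')$, increased by $\min(r,r')$ if $(w,\lambda)=(w',\lambda')$.
\end{lemma}
\begin{proof}
This is Krause's description \cite{Kr} of maps between band modules, which reads as follows for $\Lambda$. A morphism has an $r'\times r$ block for each pair of passages of $w$ and $w'$ through the same strip or rectangle. Along an overlap, any one block determines all the others. In the first rectangle the image of $\iota^-$ must be preserved, which kills the block if $w$ arrives on the left. In the last rectangle the image of $\iota^+$ must be preserved, which kills it if $w$ leaves on the right. There are no other conditions. When $w=w'$, the pairs of equal passages contribute in addition the matrices intertwining the two Jordan blocks.
\end{proof}

\subsection{From representations to curves}
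For a module $X$ define a $\Lambda$-module $FX$ as follows. Put $X_l$ at every $l$-strip and $X_i\oplus X_j$ at the rectangle of $a:i\to j$, with the maps
\[
\iota_a^-(v)=(v,0),\quad p_a^-(v,v')=v',\qquad\iota_a^+(v)=(v,X_av),\quad p_a^+(v,v')=v'-X_av.
\]

\begin{lemma}
The module $FX$ is a direct sum of band modules.
\end{lemma}
\begin{proof}
For $M=FX$ all sequences $0\to M_{i_a^\pm}\to M_a\to M_{j_a^\pm}\to0$ are exact, and this property passes to direct summands. In a string module, consider the basis vector at the end of the directed path. If it lies at a rectangle $a$, it is in the kernel of $p_a^+$ and not in the image of $\iota_a^+$. If it lies at a strip entering $R_a$, it is killed by $\iota_a^-$ or lies outside the image of $p_a^-$. So no string module has the property.
\end{proof}

Write $FX=\bigoplus B(\omega_s)$, and define $\Gamma(X)=\sum\omega_s$. Counted with ranks, $\Gamma(X)$ has $x_i$ strands in each $i$-strip, so $d(\Gamma(X))=x$. Put $\Gamma(\Sigma P_i)=\delta_i$ and extend $\Gamma$ additively to all objects of $\cC_Q$. We abbreviate $\cro(\Gamma(X),\Gamma(Y))$ to $\cro(X,Y)$, and similarly for $I$.

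\begin{prop}\label{sequence}
For all modules $X,Y$ there is an exact sequence, natural in $X$ and $Y$,
\[
0\to\Hom(X,Y)\to\Hom_\Lambda(FX,FY)\to D\Ext^1(Y,X)\xrightarrow{\ \pi_{X,Y}\ }\Ext^1(X,Y).
\]
\end{prop}
\begin{proof}
A morphism $FX\to FY$ consists of a linear map $f(s):X_l\to Y_l$ for each $l$-strip $s$, and a map $X_i\oplus X_j\to Y_i\oplus Y_j$ for each $a:i\to j$. Commuting with $\iota_a^-$ and $p_a^-$ means that the latter has the form
\[
\begin{pmatrix}f(i_a^-)&u_a\\0&f(j_a^-)\end{pmatrix}\qquad\text{for some }u_a:X_j\to Y_i.
\]
Commuting with $\iota_a^+$ and $p_a^+$ then amounts to
\begin{gather}
f(i_a^+)=f(i_a^-)+u_aX_a,\qquad f(j_a^+)=f(j_a^-)-Y_au_a,\label{jump}\\
Y_af(i_a^+)-f(j_a^-)X_a=0,\label{comm}
\end{gather}
together with $f(j_a^+)X_a=Y_af(i_a^-)$, which follows from these equations.

Fix $u=(u_a)$. The equations \eqref{jump} prescribe the jumps of $f$ along each core. They are solvable exactly when the jumps along each core add up to zero. This is condition \eqref{dual}, that is, $u\in D\Ext^1(Y,X)$. The solution is unique up to adding, for each $l$, one map $h_l:X_l\to Y_l$ on all $l$-strips. Doing so changes the left hand side of \eqref{comm} by $Y_ah_i-h_jX_a$. By \eqref{ringel}, these left hand sides define a class $\pi_{X,Y}(u)\in\Ext^1(X,Y)$, which vanishes exactly when $u$ comes from a morphism. The morphisms with $u=0$ are those of $\Hom(X,Y)$.

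Finally, composing $f$ and $u$ with a module homomorphism on either side preserves \eqref{jump}, and it composes the left hand side of \eqref{comm} with that homomorphism. This gives naturality.
\end{proof}

\begin{lemma}\label{tube}
Let $Q$ be Euclidean and let $X,Y$ be indecomposable modules in the same tube. Then $\rk\pi_{X,Y}\leq1$, and $\pi_{X,Y}=0$ unless $X\cong\tau Y$ and $Y\cong\tau X$.
\end{lemma}
\begin{proof}
By the Auslander-Reiten formula, $\pi_{X,Y}$ is a bilinear form $b(u,v)$ in the maps $u:X\to\tau Y$ and $v:Y\to\tau X$. For maps $g:X\to X'$ and $h:Y\to Y'$ in the tube, naturality reads
\[
b(u'g,v)=b(u',\tau(g)v),\qquad b(u,v'h)=b(\tau(h)u,v').
\]
We claim that $b(u,v)=0$ unless $u$ and $v$ are both isomorphisms, and we use induction on the sum of the regular lengths of $X$ and $Y$. If $u$ and $v$ are both injective, the lengths agree and both maps are isomorphisms. Otherwise we may assume by symmetry that $u$ is non-zero and not injective. Factor $u=u'g$ through its image $X'$, which is indecomposable and shorter than $X$. The map $\tau(g)v$ is not an isomorphism, as the epimorphism $\tau(g)$ does not split. So $b(u,v)=b(u',\tau(g)v)=0$ by induction.

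The lemma follows, since the non-isomorphisms $X\to\tau Y$ form a subspace of codimension at most one.
\end{proof}

\subsection{The comparison theorem}

\begin{thm}\label{main}
For all objects $X,Y$ of $\cC_Q$ we have
\[
\cro(X,Y)\leq e(X,Y)\leq2\cro(X,Y).
\]
For indecomposable $X,Y$ we have $e(X,Y)=\cro(X,Y)$ in each of the following cases:
\begin{enumerate}
\item $X$ and $Y$ are modules, and $\Ext^1(X,Y)=0$ or $\Ext^1(Y,X)=0$;
\item $X$ or $Y$ is transjective;
\item $Q$ is Euclidean, and $X\not\cong\tau Y$ or $Y\not\cong\tau X$.
\end{enumerate}
\end{thm}
\begin{proof}
Both $e$ and $\cro$ are biadditive, and by \eqref{clusterext} they agree when one argument is $\Sigma P_i$. So let $X,Y$ be modules, and put $\rho=\rk\pi_{X,Y}+\rk\pi_{Y,X}$. Lemmas \ref{position} and \ref{krause} and Proposition \ref{sequence} give
\begin{equation}\label{total}
\begin{aligned}
I(X,Y)&=\dim\Hom_\Lambda(FX,FY)+\dim\Hom_\Lambda(FY,FX)\\
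&=\hom(X,Y)+\hom(Y,X)+e(X,Y)-\rho.
\end{aligned}
\end{equation}
Subtracting $(x,y)=\hom(X,Y)+\hom(Y,X)-e(X,Y)$, we obtain
\begin{equation}\label{defect}
\cro(X,Y)=e(X,Y)-\rho/2.
\end{equation}
Each of the two ranks is at most $\min\{\ext(X,Y),\ext(Y,X)\}\leq e(X,Y)/2$. This proves the inequalities and case (1).

If $X,Y$ are indecomposable and both extension spaces are non-zero, there are non-zero maps $X\to\tau Y$ and $Y\to\tau X$. Together with the Auslander-Reiten sequences they place $X$ and $Y$ on a cycle of non-zero non-isomorphisms between indecomposable modules. Preprojective and preinjective modules lie on no such cycle, which gives (2). For (3) it remains to consider regular modules. There are no extensions between different tubes, and inside one tube Lemma \ref{tube} applies.
\end{proof}

\subsection{There is no exact model in wild type}

\begin{de}\label{bounded}
A \emph{bounded model} assigns to each indecomposable module $X$ a \emph{shape} and a finite list of \emph{parameters} $\lambda_1(X),\lambda_2(X),\dots$, taken from arbitrary sets. We require that the length of the list depends only on the shape, and that only finitely many shapes occur for each dimension vector. The model is \emph{exact} if $e(X,Y)$ is determined by the two dimension vectors, the two shapes, and the set of pairs $(s,s')$ with $\lambda_s(X)=\lambda_{s'}(Y)$.
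\end{de}

This covers arcs and decorated loops on any surface, with any rule for counting intersections, as long as each dimension vector uses finitely many curve systems up to a change of eigenvalues. In particular $\Gamma$ is a bounded model.

\begin{thm}\label{dichotomy}
If $Q$ is Dynkin or Euclidean, then $\Gamma$ is exact. More precisely, for indecomposable modules, $e(X,Y)$ is determined by $x$, $y$ and $\cro(X,Y)$. If $Q$ is wild, then no bounded model is exact.
\end{thm}
\begin{proof}
In Dynkin type all objects are transjective, so $e=\cro$. Let $Q$ be Euclidean. If $x$ and $y$ are real roots, they determine $X$ and $Y$. If exactly one is real, then $X\not\cong\tau Y$, so $e=\cro$. If both are imaginary, then either the modules lie in different tubes and $e=0$, or they have regular lengths $mp$ and $m'p$ in a tube of rank $p$ and $e=2\min(m,m')$. By \eqref{defect} and Lemma \ref{tube}, $e$ is then the least even integer which is at least $\cro$.

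Now let $Q$ be wild. We first find the incidences of a projective plane among the extensions. For a non-zero subspace $E\subseteq k^3$, let $U_E$ be the representation of the quiver with three parallel arrows which has the spaces $k$ and $DE$, the arrows sending $1$ to the three coordinate functions. Then $\Hom(U_E,U_{E'})$ is $k$ if $E'\subseteq E$ and zero otherwise. Since $kQ$ is strictly wild \cite[Ch.~XVIII]{SS}, there is a fully faithful exact functor from the representations of that quiver to those of $Q$. Let $M_p$ and $M_\ell$ be the images of the $U_E$, for the points $p$ and the lines $\ell$ of $\mathbb P^2(k)$. They are indecomposable, and the dimension vector is constant in each of the two families. Hence there is a constant $e_0$ with
\[
e(M_p,M_\ell)=e_0+1\ \text{ if }p\in\ell,\qquad e(M_p,M_\ell)=e_0\ \text{ otherwise.}
\]

It remains to see that incidence cannot be decided by boundedly many equality tests. Statements of this kind are familiar in combinatorics, and we include a proof. Suppose that an exact bounded model exists. The \emph{type} of $(p,\ell)$ consists of the shapes of $M_p$ and $M_\ell$ and the set of equalities between a parameter of $M_p$ and one of $M_\ell$. The type determines whether $p\in\ell$. There are finitely many types, say $C$, and each of these modules has at most $m$ parameters, for some $m$.

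Call an incident pair $(p,\ell)$ \emph{repeated} if $(p,\ell')$ has the same type for some $\ell'\neq\ell$. Each point belongs to at most $C$ incident pairs which are not repeated. We claim that each line belongs to fewer than $K=C(m^2+2)^{2^m}$ repeated pairs.

If not, we apply the pigeonhole principle to the types and then to each parameter. We find $m^2+2$ points $p_0,p_1,\dots$ on $\ell$, forming repeated pairs of one type, on which each $\lambda_s$ is constant or injective. An injective $\lambda_s$ occurs in none of the equalities of this type, since such an equality would make it constant. Choose $\ell'\neq\ell$ such that $(p_0,\ell')$ has the same type. At most $m^2$ of our points have an injective parameter equal to a parameter of $M_{\ell'}$. So $(p_q,\ell')$ also has the same type for some $q\neq0$. Then $\ell'$ contains $p_0$ and $p_q$, contradicting $\ell'\neq\ell$. This proves the claim.

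Consequently, finite sets $\mathcal P$ of points and $\mathcal L$ of lines have at most $C|\mathcal P|+K|\mathcal L|$ incidences. In positive characteristic this fails for the plane over a large finite subfield. In characteristic zero it fails, for large $q$, for the $2q^3$ points of $\{1,\dots,q\}\times\{1,\dots,2q^2\}$ and the $q^3$ lines with slope in $\{1,\dots,q\}$ and intercept in $\{1,\dots,q^2\}$, which have $q^4$ incidences.
\end{proof}

\section{Combinatorics of the cluster category $\cC_Q$}

\subsection{Rigid modules and simple curves}
An exceptional module satisfies $\langle x,x\rangle=1$. Among the modules with this property, rigidity is visible from the curve.

\begin{prop}\label{simple}
Let $X$ be a module with $\langle x,x\rangle=1$. Then $X$ is exceptional if and only if $\Gamma(X)$ is a single loop of rank one without self-intersections. In that case the loop is $\gamma(x)$.
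\end{prop}
\begin{proof}
By Lemmas \ref{position} and \ref{krause}, the condition on $\Gamma(X)$ says that $\End_\Lambda(FX)=k$. If $X$ is exceptional, this holds by Proposition \ref{sequence}. Conversely it implies $\End(X)=k$, and then $\ext(X,X)=1-\langle x,x\rangle=0$. In that case the drawing of Lemma \ref{position} is an embedded upward curve with $x_i$ strands in each $i$-strip, so it is $\gamma(x)$.
\end{proof}

For an exceptional module $X$ we write $\gamma_X=\gamma(x)$. Its unoriented isotopy class determines $x$, through the intersection numbers with the arcs $\delta_i$, and hence determines $X$. So the eigenvalues play no role for exceptional modules: we have $\cro(X,X)=0$, and
\begin{equation}\label{rigidcr}
\cro(X,Y)=\tfrac12\big(\Int(\gamma_X,\gamma_Y)-(x,y)\big)\qquad\text{for }X\not\cong Y.
\end{equation}

\begin{ex}\label{D4}
The factor two in Theorem \ref{main} is attained by rigid objects. Let $Q$ be of type $\widetilde D_4$, with arrows from $1,2,3,4$ to $5$ in this cyclic order. The exceptional modules with $x=(1,0,1,0,1)$ and $y=(0,1,0,1,1)$ have no maps between them, and $\langle x,y\rangle=\langle y,x\rangle=-1$. So $e(X,Y)=2$. In $\gamma(x+y)$, each rectangle interchanges the two strands along $\gamma_5$, the right one making a detour through the leaf. Hence $\gamma(x+y)$ is the disjoint union of $\gamma_X$ and $\gamma_Y$, and $\cro(X,Y)=1$.
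\end{ex}

\subsection{Mutations are Dehn twists}

\begin{lemma}\label{mutation}
If $(L,X)$ is the mutation of an exceptional pair $(X,Y)$, then $\gamma_L=T_{\gamma_X}(\gamma_Y)$ as unoriented isotopy classes.
\end{lemma}
\begin{proof}
We use two observations on exceptional modules $U,V$ with dimension vectors $u,v$. First, if $(U,V)$ is an exceptional pair, then $\rho=0$ in \eqref{total}, so
\[
\Int(\gamma_U,\gamma_V)=\hom(U,V)+\ext(U,V).
\]
Second, if $\Hom(U,V)=0=\Ext^1(V,U)$, then $\Hom_\Lambda(FU,FV)=0$ by Proposition \ref{sequence}. Lemmas \ref{krause} and \ref{sum} then give $\gamma_U^p*\gamma_V^q=\gamma(pu+qv)$.

In the notation of Section \ref{exc} we have $\Int(\gamma_X,\gamma_Y)=m$, and the case $m=0$ is clear. In case (a), the second observation and \eqref{twist} give $T_{\gamma_X}(\gamma_Y)=\gamma(mx+y)=\gamma_L$.

In case (b), applying $\Hom(-,X)$ to the sequence shows that $\Hom(L,X)=0$ and $\ext(L,X)=m$. Thus $\Int(\gamma_L,\gamma_X)=m$ and $\gamma_Y=\gamma_L*\gamma_X^m=T_{\gamma_X}^{-1}(\gamma_L)$.

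In case (c), $\Hom(Y,L)$ embeds in $\Hom(Y,X^m)=0$, and $\Ext^1(L,Y)$ is a quotient of $\Ext^1(X^m,Y)=0$. Thus $\gamma_Y*\gamma_L=\gamma(mx)=\gamma_X^m$. The curves $\gamma_Y$ and $\gamma_L$ must intersect, as otherwise $\gamma_Y$ would be a component of $\gamma_X^m$. By \eqref{twist} and \eqref{luo},
\[
T_{\gamma_X}(\gamma_Y)=\gamma_X^m*\gamma_Y=(\gamma_Y*\gamma_L)*\gamma_Y=\gamma_L.\qedhere
\]
\end{proof}

\subsection{Classification of cluster tilting sets}
The following definition involves only the surface and its cores.

\begin{de}
A \emph{Hurwitz move} replaces two adjacent entries $(\alpha,\beta)$ in a tuple of simple closed curves by $(T_\alpha(\beta),\alpha)$. A \emph{vanishing cycle} is an unoriented isotopy class which occurs in a tuple obtained from $(\gamma_1,\dots,\gamma_n)$ by Hurwitz moves and their inverses. The \emph{monodromy} is $\varphi=T_{\gamma_1}\cdots T_{\gamma_n}$.
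\end{de}

\begin{thm}\label{bijection}
The assignment $X\mapsto\gamma_X$, $\Sigma P_i\mapsto\delta_i$ is a bijection from the indecomposable rigid objects of $\cC_Q$ to the set of vanishing cycles and arcs $\delta_1,\dots,\delta_n$. Moreover:
\begin{enumerate}
\item The dimension vector of $X$ is $(\Int(\delta_i,\gamma_X))_i$.
\item Cluster tilting sets correspond to the maximal collections with pairwise crossing number zero. Each such collection has $n$ elements, and mutation replaces one element by the unique other one which completes the collection.
\item We have $\varphi(\gamma_X)=\gamma_{\tau X}$ if $X$ is not projective, and $\varphi(\gamma_{P_i})=\gamma_{I_i}$, where $I_i$ is the injective module at $i$.
\end{enumerate}
\end{thm}
\begin{proof}
We have already seen (1) and injectivity. The sequence $(S_1,\dots,S_n)$ is sent to $(\gamma_1,\dots,\gamma_n)$. By Lemma \ref{mutation}, mutations are sent to Hurwitz moves, and hence inverse mutations to inverse moves. By Theorem \ref{braid}, the curves $\gamma_X$ are therefore exactly the vanishing cycles. Statement (2) follows because $e$ and $\cro$ vanish on the same pairs, by Theorem \ref{main}.

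For (3), choose a complete exceptional sequence $(X_1,\dots,X_{n-1},X)$. Let $X'$ be $\tau X$, or $I_i$ if $X=P_i$. By Serre duality, $(X',X_1,\dots,X_{n-1})$ is exceptional. By Theorem \ref{braid} it is the result of mutating $X$ past all the other terms. Thus $\gamma_{X'}=T_{\gamma_{X_1}}\cdots T_{\gamma_{X_{n-1}}}(\gamma_X)$. Hurwitz moves preserve the product of the twists, since $T_{T_\alpha(\beta)}T_\alpha=T_\alpha T_\beta$. So $\varphi=T_{\gamma_{X_1}}\cdots T_{\gamma_{X_{n-1}}}T_{\gamma_X}$, and the last factor fixes $\gamma_X$.
\end{proof}

\section{A crossing rule in the polygons of type $E$}

In type $E$, Theorems \ref{main} and \ref{bijection} give an exact model on $S_Q$. We now give an exact rule inside the polygons of \cite{La} as well.

\subsection{Coloured diagonals}
Consider type $E_{t+4}$ for $t=2,3,4$, and let $N=7,10,16$ respectively. The Coxeter number is $h=2N-2$. We use one colour for each leg of the diagram, namely green, red and blue, and we put $p_G=2$, $p_R=3$, $p_B=t+1$.

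Consider the symbols $[a,b]_c$ with $a,b\in\Z$, $c\in\{G,R,B\}$ and $1\leq b-a-1\leq p_c$. Such a symbol stands for the diagonal of colour $c$ which \emph{cuts off} the vertices $a+1,\dots,b-1$ of the $N$-gon. Draw the arrows $[a,b]_c\to[a,b+1]_c$ and $[a,b]_c\to[a+1,b]_c$ whenever both symbols exist, and put $\tau[a,b]_c=[a-1,b-1]_c$. After the identifications
\begin{equation}\label{centre}
[a,a+3]_G=[a,a+4]_R=[a,a+t+2]_B
\end{equation}
this is the translation quiver $\Z E_{t+4}$. The functor $\tau^{-1}\Sigma$ acts on it by
\[
g[a,b]_c=[a+N,b+N]_{\bar c},
\]
where $c\mapsto\bar c$ exchanges red and blue in type $E_6$ and is the identity otherwise, see \cite[\S2.4]{La}. We call the $g$-orbits \emph{coloured diagonals}. They are the indecomposable objects of $\cC_{E_{t+4}}$.

This is Lamberti's quiver with new labels. For $1\leq i\leq N$, her paired diagonals $[i,i+2]_P$ and $[i,i+3]_P$ are our green ones. Her $[i,i+3+j]_R$ is our $[i+j,i+4]_R$, and her $[i+3+j,i]_B$ is our $[i+j,i+t+2]_B$. The point of the change is that the end of every leg is now a shortest diagonal.

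\subsection{Crossings and links}
Let $A=[a,b]_c$ and $A'=[a',b']_{c'}$ be symbols. Their number of \emph{crossings in equal colour} $\kappa(A,A')$ is the number of $g$-translates $[a'',b'']_c$ of $A'$ which have colour $c$ and satisfy $a<a''<b<b''$ or $a''<a<b''<b$.

The number of \emph{links} from a vertex $j$ in colour $c$ to a vertex $j'$ in colour $c'$ is the number of times $j'-j$ occurs in the list $\mathsf L_{cc'}$ of Table \ref{links}, where $\mathsf L_{c'c}=-\mathsf L_{cc'}$. Let $\ell(A,A')$ be the total number of links from the vertices cut off by $A$, in colour $c$, to those cut off by $A'$, in colour $c'$.

\begin{table}[h]
\small
\begin{tabular}{c|l|l|l}
&$E_6$ (mod $14$)&$E_7$ (mod $10$)&$E_8$ (mod $16$)\\\hline
$\mathsf L_{GG}$&$3,4,10,11$&$3,4,5,6,7$&$3,4,5,6,6,7,8,8,9,10,10,11,12,13$\\
$\mathsf L_{RR}$&$4,10$&$4,6$&$4,6,7,9,10,12$\\
$\mathsf L_{BB}$&$4,10$&$5$&$6,10$\\
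$\mathsf L_{GR}$&$3,5,10,12$&$3,5,6,8$&$3,5,6,7,8,9,10,11,12,14$\\
$\mathsf L_{GB}$&$3,5,10,12$&$4,6,8$&$5,7,9,10,12,14$\\
$\mathsf L_{RB}$&$3,11$&$4,7$&$5,8,10,13$
\end{tabular}
\medskip
\caption{The links. In type $E_6$ the modulus is $2N$ because one full turn exchanges red and blue.}
\label{links}
\end{table}

\begin{thm}\label{polygon}
For all symbols $A,A'$ we have $e(A,A')=\kappa(A,A')+\ell(A,A')$. In particular, the right hand side does not depend on the colour chosen in \eqref{centre}.
\end{thm}
\begin{proof}
Fix $A'$, and let $f$ be either $e(-,A')$ or $\kappa(-,A')$, extended by zero to the boundary edges $[a,a+1]_c$. We claim that for $1\leq b-a-1<p_c$ the number
\[
f([a,b]_c)+f([a+1,b+1]_c)-f([a,b+1]_c)-f([a+1,b]_c)
\]
counts how many of $[a,b]_c$ and $[a+1,b+1]_c$ lie in the orbit of $A'$. For $e$, apply $\Hom(\Sigma^{-1}A',-)$ to the Auslander-Reiten triangle ending in $Z=[a+1,b+1]_c$. The two connecting maps have rank one when $\Sigma^{-1}A'\cong Z$ and when $A'\cong Z$, respectively, and vanish otherwise. The claim follows since $\Sigma=\tau$ in the cluster category. For $\kappa$, consider one translate $[a'',b'']_c$. The condition $a<a''<b<b''$ contributes one to the alternating sum if $[a'',b'']=[a+1,b+1]$, and zero otherwise. The other condition contributes one if $[a'',b'']=[a,b]$, and zero otherwise.

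So the alternating sum vanishes for $e-\kappa$. By induction on $b-a$, and by symmetry in the second variable,
\[
(e-\kappa)(A,A')=\sum_{a<j<b}\ \sum_{a'<j'<b'}(e-\kappa)\big([j-1,j+1]_c,[j'-1,j'+1]_{c'}\big).
\]
It remains to treat the shortest diagonals.

Give $[a,b]_c$ the position $a+b-p_c$, which every arrow raises by one. Let $\mathsf A$ be the adjacency matrix of the Dynkin diagram, and put $U_0=1$, $U_1=\mathsf A$ and $U_{m+1}=\mathsf AU_m-U_{m-1}$. Let $X,Y$ be indecomposable objects of the derived category, in the $\tau$-orbits of the vertices $u,v$, such that the position of $Y$ exceeds that of $X$ by $m$. By the usual knitting of starting functions (see \cite[\S8]{BMRRT}), $\dim\Hom(X,Y)$ is $(U_m)_{uv}$ for $0\leq m\leq h-2$ and zero otherwise. For the ends of the legs, the recursion gives non-zero entries for the following $m$, each listed $(U_m)_{uv}$ times.
\begin{center}
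\footnotesize
\begin{tabular}{c|l|l|l}
&$E_6$&$E_7$&$E_8$\\\hline
$GG$&$0,4,6,10$&$0,4,6,8,10,12,16$&$0,4,6,8,10,10,12,14,14,16,18,18,20,22,24,28$\\
$RR$&$0,6$&$0,6,10,16$&$0,6,10,12,16,18,22,28$\\
$BB$&$0,6$&$0,8,16$&$0,10,18,28$\\
$GR$&$3,7$&$3,7,9,13$&$3,7,9,11,13,15,17,19,21,25$\\
$GB$&$3,7$&$4,8,12$&$5,9,13,15,19,23$\\
$RB$&$4,10$&$5,11$&$6,12,16,22$
\end{tabular}
\end{center}
Now $e(X,Y)=\sum_{q\in\Z}\dim\Hom(X,\tau g^qY)$. So each $m$ in the row $cc'$ contributes one to $e$ between $[j-1,j+1]_c$ and every $g$-translate of $[j'-1,j'+1]_{c'}$, where
\[
j'-j=\tfrac12(m+2-p_c+p_{c'}).
\]
The values $m=0$ and $m=h-2$ give the two neighbouring diagonals of colour $c$, that is, exactly $\kappa$. The remaining values give Table \ref{links}.
\end{proof}

For instance, two blue diagonals in type $E_8$ have no extensions exactly when they do not cross and no vertex cut off by one is six steps away from a vertex cut off by the other.

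\begin{cor}
The cluster tilting sets of type $E_6$, $E_7$ and $E_8$ are exactly the maximal sets of coloured diagonals with no links and no crossings in equal colour.

Let $A_1,\dots,A_n$ be the diagonals of the form $[0,b]_c$, and let $\alpha_1,\dots,\alpha_n$ be the corresponding simple roots. Then
\[
A_i\mapsto-\alpha_i,\qquad A\mapsto\sum_i\big(\kappa(A_i,A)+\ell(A_i,A)\big)\alpha_i\quad\text{for all other }A,
\]
is a bijection from the coloured diagonals to the almost positive roots.
\end{cor}
\begin{proof}
The first statement is immediate. The $A_i$ form a slice, so they are the objects $\Sigma P_i$ for a suitable orientation of the diagram. By \eqref{clusterext} the displayed sum is the dimension vector of $A$, and Gabriel's theorem applies.
\end{proof}

\section{Applications and further directions}

\subsection{Recognising vanishing cycles}
By Theorem \ref{bijection}, $x$ is a real Schur root if and only if $\gamma(x)$ is a vanishing cycle. This can be decided by finitely many intersection numbers, without searching through Hurwitz moves. The test resembles a criterion of Dumitrescu-Osserman for $(-1)$-curves on rational surfaces \cite{DO}.

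\begin{prop}
Let $x\in\N^n$ with $\langle x,x\rangle=1$. Then $\gamma(x)$ is a vanishing cycle if and only if $\Int(\gamma(x),\gamma(y))\geq(x,y)$ for every vanishing cycle $\gamma(y)$ with $y\neq x$ and $y_i\leq x_i$ for all $i$.
\end{prop}
\begin{proof}
Necessity follows from \eqref{rigidcr} and Theorem \ref{main}. For the converse, suppose that $x$ is not a real Schur root. By Kac \cite{Kac}, a general module $M$ of dimension vector $x$ is a direct sum of modules $M_p$ with $\End(M_p)=k$ and $\Ext^1(M_p,M_q)=0$ for $p\neq q$. There are at least two summands, since otherwise $M$ would be exceptional.

We claim that some summand is rigid. A non-zero map $M_p\to M_q$ with $p\neq q$ is injective or surjective, by \cite[Lemma~4.1]{HR}. Then $\Ext^1(M_q,M_p)=0$ maps onto $\Ext^1(M_p,M_p)$ or onto $\Ext^1(M_q,M_q)$. So if no summand is rigid, there are no such maps, and $\langle x,x\rangle=\sum_p(1-\ext(M_p,M_p))\leq0$. This is a contradiction.

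Let $Y$ be a rigid summand. Then $e(M,Y)=0$, so $I(M,Y)=(x,y)$ by Theorem \ref{main}. The eigenvalue terms contribute at least $2$ to $I(M,Y)$, because $\Gamma(Y)$ occurs in $\Gamma(M)$. Draw $\Gamma(M)$ as in Lemma \ref{position}, using parallel copies for ranks and repetitions, and add one more copy of $\gamma(y)$. This copy meets the rest in at most $(x,y)-2$ points. Smoothing the intersections of the rest gives $\gamma(x)$. Hence $\Int(\gamma(x),\gamma(y))<(x,y)$.
\end{proof}

\subsection{Two problems}
The proof of Theorem \ref{dichotomy} uses continuous families of modules, so it says nothing about rigid objects. Example \ref{D4} shows that our crossing number is not always equal to $e$ on them.

\begin{problem}
For wild $Q$, is there a model on a compact surface in which $e(X,Y)$ is a count of intersections for all rigid $X$ and $Y$?
\end{problem}

When $Q$ is a tree, $S_Q$ embeds in the three-sphere as a plumbing of positive Hopf bands, whose cores are the curves $\gamma_i$.

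\begin{problem}
Is the core of every positive Hopf band contained in this surface a vanishing cycle?
\end{problem}

In Euclidean type there are finitely many $\tau$-orbits of indecomposable rigid objects. By Theorem \ref{bijection}(3), a positive answer would therefore settle Misev's question \cite[\S5]{Mi} on the monodromy orbits of Hopf bands for affine trees.

\end{document}
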